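\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{remark}{Remark}

\makeatletter\let\c@equation=\c@subsection\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}

\DeclareMathOperator{\Aut}{Aut}
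\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Palindromes and the semi-classical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Getzler's semi-classical approximation \cite{semi} calculates the genus one
part of the free modular operad on a stable $\Sy$-module. It is the step
which leads from the equivariant cohomology of the moduli spaces of smooth
curves of genus $0$ and $1$ to that of $\Mbar_{1,n}$. In this paper, we give
it a short proof, based on the identity $s(s-t)=-(s-t)t$ satisfied by any two
involutions.

The difficulty in the formula is a sum over necklaces. Getzler evaluates this
sum by applying the Getzler--Kapranov formula \cite{modular} and performing a
sequence of Gaussian integrals; Diaconu \cite{Diaconu} recovers the result
from an expansion valid in all genera. The work closest to ours is the
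combinatorial proof of Petersen \cite{Petersen}, since extended to other graphs
by Kannan and Song \cite{KS}. Petersen embeds the dihedral group in
$\Sy_2\wr\Sy_k$, finds its cycle index in the ring of wreath product symmetric
functions, separately for even and odd $k$, and then evaluates the plethystic
action of the generators of that ring.

We keep Getzler's reduction to necklaces, and Petersen's treatment of their
rotations. The rest is replaced by the above identity and one linear equation
for palindromes. No integrals, wreath products or dihedral characters are
needed, and there is no distinction of parity. The contribution of the
reflections comes out in terms of a square, as follows; the notation is
recalled in Section~2.

\begin{theorem*}
For any stable $\Sy$-module,
$$
\bb_1 = \biggl( \ba_1 - \frac12 \sum_{n=1}^\infty \frac{\phi(n)}{n}
\log\bigl(1-\psi_n(\ba_0'')\bigr)
+ \frac14 \Bigl( \frac{(1+2\dot\ba_0)^2}{1-\psi_2(\ba_0'')} - 1 \Bigr)
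\biggr) \circ (h_1+\bb_0') .
$$
\end{theorem*}

This is the main result of \cite{semi}, with the correction of Consani and
Faber \cite{CF}: a term was lost in the original calculation, and without it
the formula is false (see Example~\ref{example}).

\section{The trace of an involution}

Our model is a classical count. Let $c_k$ be the number of words of length $k$
in $q$ letters up to rotation, and let $\pi_k$ be the number of palindromes
of length $k$. Then the number of words up to rotation and reversal is
$$
\tfrac12 c_k + \tfrac14 (\pi_k + q\pi_{k-1}) ,
$$
and removing the outer letters of a palindrome shows that
$\pi_{k+2}=q\pi_k$. We will repeat this count with an $\Sy$-module in place of
the alphabet.

As in \cite{semi}, let $\Cat$ be a symmetric monoidal category with finite
colimits, additive over a ring of characteristic zero; it is understood that
the ring contains $\Q$ and that the tensor product is bilinear. Idempotents in
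$\Cat$ have images, and the coinvariants of a finite group are the image of
its averaging idempotent.

An $\Sy$-module is a functor to $\Cat$ from finite sets and their bijections.
The product and, when $H(\emptyset)=0$, the plethysm of $\Sy$-modules are
$$
(F\otimes H)(I) = \bigoplus_{I=J\sqcup K} F(J)\otimes H(K) , \qquad
(F\circ H)(I) = \bigoplus_{\Pi} F(\Pi)\otimes\bigotimes_{J\in\Pi} H(J) ,
$$
where $\Pi$ runs over the partitions of $I$. Equivalently,
$F\circ H=\bigoplus_k (F(k)\otimes H^{\otimes k})_{\Sy_k}$. We write $\one$
for the unit of either tensor product.

Let $\Lambda$ be the ring of symmetric functions over $\Q$. If
$F(n)=\bigoplus_{\lambda\vdash n}V_\lambda\otimes F_\lambda$ is the isotypic
decomposition, the characteristic of $F$ is
$$
\ch F=\sum_\lambda s_\lambda[F_\lambda] \in \Lambda\hat\otimes K_0(\Cat) .
$$
Put $\psi_n(f)=p_n\circ f$, $f'=p_1^\perp f=\partial f/\partial p_1$ and
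$\dot f=\frac12p_2^\perp f=\partial f/\partial p_2$. We use the following
standard properties of the characteristic (Chapter~I of Macdonald
\cite{Macdonald}; for general $\Cat$, see Sections 2--4 of \cite{config}).
\begin{enumerate}
\item It takes sums, products and plethysms of $\Sy$-modules to sums, products
and plethysms in $\Lambda\hat\otimes K_0(\Cat)$.
\item The $\Sy$-module $I\mapsto F(I\sqcup\{*\})$ has characteristic
$(\ch F)'$. The parts of $I\mapsto F(I\sqcup\{l,r\})$ which are symmetric and
antisymmetric in $l$ and $r$ have characteristics $h_2^\perp\ch F$ and
$e_2^\perp\ch F$.
\end{enumerate}

\begin{definition}
Let $s$ be an involution of an $\Sy$-module $F$, and let $F^\pm$ be the image
of $\frac12(1\pm s)$. The trace of $s$ is
$\tr(s|F)=\ch F^+-\ch F^-$.
\end{definition}

The trace is invariant under conjugation, additive for direct sums and
multiplicative for tensor products. If $F(\emptyset)=0$, then by (1), the
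exchange of the two factors of $F\otimes F$ has trace
\begin{equation} \label{swap}
(h_2-e_2)\circ\ch F = \psi_2(\ch F) .
\end{equation}

\begin{lemma} \label{two}
Let $s$ and $t$ be involutions of an $\Sy$-module $X$, such that $st$ has
finite order on each $X(n)$. Then the coinvariants satisfy
$$
\ch X_{\langle s,t\rangle} = \tfrac12 \ch X_{\langle st\rangle}
+ \tfrac14 \bigl( \tr(s|X) + \tr(t|X) \bigr) .
$$
\end{lemma}

\begin{proof}
We may work in a single degree, where $\rho=st$ satisfies $\rho^m=1$. Write
$X=Y\oplus Z$, where $Y\cong X_{\langle st\rangle}$ is the image and $Z$ is the
kernel of the idempotent $\frac1m(1+\rho+\dots+\rho^{m-1})$. Both $s$ and $t$
conjugate $\rho$ to its inverse, so they preserve $Y$ and $Z$.

On $Y$, we have $s=t$. On $Z$, the map $s-t=s(1-\rho)$ is invertible, because
$1-x$ is prime to $1+x+\dots+x^{m-1}$ in $\Q[x]$, and the identity
$$
s(s-t) = -(s-t)t
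$$
shows that $s$ is conjugate to $-t$. Thus the traces on $Z$ cancel, and
$\tr(s|X)+\tr(t|X)=2\tr(s|Y)$. Finally, $X_{\langle s,t\rangle}\cong Y^+$ has
characteristic $\frac12\ch Y+\frac12\tr(s|Y)$.
\end{proof}

\begin{remark}
For vector spaces, this lemma is a classical relation among the permutation
characters of a dihedral group. The device of conjugating by $s-t$ is borrowed
from the theory of pairs of projections (see for example \cite{ASS}).
\end{remark}

\section{The sum over stable graphs of genus one}

A stable $\Sy$-module $\V$ is a sequence of $\Sy$-modules $\V\lp g,-\rp$, with
$\V\lp g,I\rp=0$ unless $2g-2+|I|>0$. A stable graph $G$ is a connected graph
with legs, in which each vertex $v$ has a genus $g(v)$ and a set of flags
$L(v)$, with $2g(v)-2+|L(v)|>0$. Its genus is $\dim H_1(G)+\sum_vg(v)$. The free
modular operad on $\V$ is given by \cite{modular}
$$
\MM\V\lp g,I\rp = \bigoplus_G \V(G)_{\Aut(G)} , \qquad
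\V(G) = \bigotimes_v \V\lp g(v),L(v)\rp .
$$
Here $G$ runs over the isomorphism classes of stable graphs of genus $g$ with
set of legs $I$, and isomorphisms are required to fix the legs. Let
$$
\ba_g=\ch\V\lp g,-\rp \quad\text{and}\quad \bb_g=\ch\MM\V\lp g,-\rp ,
$$
and let $\phi$ be Euler's function. On expanding the square, the theorem of the
introduction takes its customary form.

\begin{theorem} \label{main}
$$
\bb_1 = \biggl( \ba_1 - \frac12 \sum_{n=1}^\infty \frac{\phi(n)}{n}
\log\bigl(1-\psi_n(\ba_0'')\bigr)
+ \frac{\dot\ba_0(\dot\ba_0+1)+\frac14\psi_2(\ba_0'')}{1-\psi_2(\ba_0'')}
\biggr) \circ (h_1+\bb_0')
$$
\end{theorem}

\begin{proof}
A stable graph $G$ of genus $1$ is either a tree with one vertex of genus $1$,
or has exactly one circuit; in both cases, the remaining vertices have genus
$0$. Call this vertex or circuit, with all of the flags at its vertices, the
core of $G$. A core of the second kind is a \emph{necklace}; let $\N$ be the
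summand of $\MM\V\lp1,-\rp$ indexed by the necklaces.

Each leg of the core is either a leg of $G$, or is joined to a stable tree of
genus $0$, which carries at least two legs of $G$. Thus, to give $G$ is to give
a partition of its legs, a core whose legs are the blocks, and a tree with legs
$J\sqcup\{*\}$ for each block $J$ having more than one element. Isomorphisms
respect this description, and $\V(G)$ is the tensor product of the
contributions of the pieces. By the definition of plethysm, and by (1) and (2),
\begin{equation} \label{core}
\bb_1 = (\ba_1+\ch\N)\circ(h_1+\bb_0') .
\end{equation}

The letters from which necklaces are made form the $\Sy$-module
$\W(I)=\V\lp0,I\sqcup\{l,r\}\rp$, with the involution $w\mapsto\bar w$ which
exchanges $l$ and $r$. We have $\W(\emptyset)=0$. By (2), the characteristic of
$\W$ and the trace of its involution are respectively
$$
A = (h_2+e_2)^\perp\ba_0 = \ba_0'' \quad\text{and}\quad
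B = (h_2-e_2)^\perp\ba_0 = 2\dot\ba_0 .
$$
Let $X=\bigoplus_{k\ge1}\W^{\otimes k}$ be the $\Sy$-module of non-empty words;
the sum is finite in each degree. It has two involutions,
$$
s(w_1w_2\dots w_k) = \bar w_k\dots\bar w_2\bar w_1 , \qquad
t(w_1w_2\dots w_k) = \bar w_1\bar w_k\dots\bar w_2 .
$$
(Such formulas stand for composites of the involution of $\W$ with the symmetry
of the tensor product, and so have a meaning for any $\Cat$.)

Consider the polygon with vertices $\Z/k$, in which the flag $r$ at $i$ is
joined to the flag $l$ at $i+1$. Every necklace with $k$ vertices is obtained
by distributing legs among the vertices of this polygon, and the sum of $\V(G)$
over all distributions is $\W^{\otimes k}$. The isomorphisms between the
resulting graphs are given by the $2k$ symmetries of the polygon. These are
generated by the reflections $i\mapsto1-i$ and $i\mapsto2-i$, each exchanging
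$l$ with $r$, which act as $s$ and $t$. Hence $\N=X_{\langle s,t\rangle}$, and
it remains to calculate the two terms in Lemma~\ref{two}.

The product $st$ is the rotation $w_1w_2\dots w_k\mapsto w_2\dots w_kw_1$, so
that $X_{\langle st\rangle}=\bigoplus_k(\Ind_{\Z/k}^{\Sy_k}\one)\circ\W$. For
each divisor $d$ of $k$, the group $\Z/k$ has $\phi(d)$ elements consisting of
$k/d$ cycles of length $d$. Therefore
\begin{equation} \label{rotate}
\ch X_{\langle st\rangle}
= \sum_{k=1}^\infty \frac1k \sum_{d|k} \phi(d)\,\psi_d(A)^{k/d}
= - \sum_{d=1}^\infty \frac{\phi(d)}{d} \log\bigl(1-\psi_d(A)\bigr) .
\end{equation}

Now let $P=\one\oplus X$ be the $\Sy$-module of all words, with $s$ fixing the
empty word, and let $\pi=\tr(s|P)$; this is the generating function for
palindromes. Separating the first and last letters of a word gives
$$
P = \one \oplus \W \oplus (\W\otimes P\otimes\W) .
$$
On the last summand, $s$ sends $u\,y\,v$ to $\bar v\,s(y)\,\bar u$. Conjugation
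by $u\,y\,v\mapsto u\,y\,\bar v$ turns this into $u\,y\,v\mapsto v\,s(y)\,u$,
whose trace is $\psi_2(A)\pi$ by \eqref{swap}. Thus
$$
\pi = 1 + B + \psi_2(A)\pi .
$$
Clearly $\tr(s|X)=\pi-1$. Moreover, $X=\W\otimes P$, and $t$ is the tensor
product of the involutions of the two factors, so $\tr(t|X)=B\pi$. It follows
that
\begin{equation} \label{reflect}
\tr(s|X)+\tr(t|X) = (1+B)\pi-1 = \frac{(1+B)^2}{1-\psi_2(A)} - 1 .
\end{equation}
Inserting \eqref{rotate} and \eqref{reflect} into Lemma~\ref{two} gives
$\ch\N$, and the theorem follows from \eqref{core}.
\end{proof}

\begin{remark}
The square in \eqref{reflect} has a simple meaning: the axis of a reflection
crosses a necklace twice, each time at an edge, of weight $1$, or at a vertex,
of weight $B$.

The argument for \eqref{core} also applies to a tree of genus $0$ with a
distinguished leg, the core being the vertex which carries that leg. It gives
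$\bb_0'=\ba_0'\circ(h_1+\bb_0')$, which determines $\bb_0'$ recursively from
$\ba_0$.
\end{remark}

Let $\rk$ be the homomorphism which sends $p_1$ to $x$ and the other power sums
to $0$. On series without constant term, it takes plethysm to composition, and
annihilates $\psi_n(f)$ for $n>1$. We obtain the non-equivariant formula, which
is unaffected by the correction of Consani and Faber.

\begin{corollary}
If $a_g=\rk(\ba_g)$, $b_g=\rk(\bb_g)$ and $\dot a_0=\rk(\dot\ba_0)$, then
$$
b_1 = \bigl( a_1 - \tfrac12\log(1-a_0'') + \dot a_0(\dot a_0+1) \bigr)
\circ (x+b_0') .
$$
\end{corollary}

\begin{example} \label{example}
Let $\V\lp0,n\rp$ be the trivial representation for $n\ge3$, and let $\V$
vanish in positive genus. Then $A=B=h_1+h_2+\cdots$, and the terms of lowest
degree are as follows.
$$
\begin{array}{|c|l|l|l|} \hline
n & \ch\N & h_1+\bb_0' & \bb_1 \\ \hline
1 & h_1 & h_1 & s_1 \\
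2 & 2h_2 & h_2 & 3s_2 \\
3 & 2h_3+h_1h_2 & h_3+h_1h_2 & 7s_3+4s_{21} \\ \hline
\end{array}
$$
The last column agrees with the values tabulated in \cite{semi}. The formula
printed there lacks the term $\frac14\psi_2(\ba_0'')$ in the numerator of
Theorem~\ref{main}. In degree $2$ it would give $3s_2-\frac14p_2$, which is not
the characteristic of a representation.
\end{example}

\end{document}
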